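\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathrsfs}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\cd}{cd}

\begin{document}
\title{$\Gamma$-ample and $p$-ample Vector Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a projective scheme over a field of characteristic $p>0$ and let $E$
be a vector bundle on $X.$ Hartshorne defined two pairs of positivity conditions
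on $E,$ one through Frobenius pull-backs and one through divided powers. We show
that they agree: $E$ is $p$-ample if and only if it is $\Gamma$-ample, and it is
cohomologically $p$-ample if and only if it is cohomologically $\Gamma$-ample.
More precisely, Frobenius pull-backs determine the maximal asymptotic growth of
the generation degree and of the regularity among all polynomial representations
of $E,$ and divided powers attain this growth.

As a consequence, a local complete intersection $Y\subset X$ of codimension $r$
is ample in the sense of Ottem if and only if its normal bundle is
cohomologically $p$-ample and $X\setminus Y$ has cohomological dimension less
than $r.$ We also construct, on every projective variety of dimension at least
two, an ample bundle none of whose positive divided powers is globally generated.
\end{abstract}
\maketitle

\section{Introduction}

In what follows, $k$ is a field of characteristic $p>0,$ $X$ is a projective
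scheme over $k,$ and $E$ is a vector bundle of rank $r\geqslant1$ on $X.$ We write
$E^{(e)}$ for the pull-back of $E$ by the $e$-th power of the absolute Frobenius,
and $\Gamma^mE=(\Sym^mE^\vee)^\vee$ for the $m$-th divided power.

The bundle $E$ is ample if, for each coherent $\F,$ the sheaf $\F\otimes\Sym^mE$
is globally generated for $m\gg0,$ or equivalently has no higher cohomology for
$m\gg0.$ Hartshorne introduced two variants. Replacing $\Sym^mE$ by $E^{(e)}$
gives $p$-ample and cohomologically $p$-ample bundles \cite{Har66}. The latter are
the $F$-ample bundles of Arapura \cite{Ara04}, studied further by Keeler
\cite{Kee10}. Replacing $\Sym^mE$ by $\Gamma^mE$ gives $\Gamma$-ample and
cohomologically $\Gamma$-ample bundles \cite{Har68}, \cite[Chapter III]{Har70}.
This second pair is what one needs to control the formal neighborhood and the
complement of a local complete intersection with ideal $I$ and normal bundle $N,$
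because $\Gamma^mN$ is dual to $I^m/I^{m+1}.$ Gieseker \cite{Gie71} found an ample
bundle of rank two on $\PP^2$ that is not $p$-ample. Gao and Raicu \cite{GR24}
computed the regularity of the divided powers of the tautological bundle on
projective space; already there, the answer depends on the base $p$ expansion of
$m.$

Since $E^{(e)}$ is a quotient of $\Gamma^{p^e}E,$ a $\Gamma$-ample bundle is
$p$-ample. The problem we consider is the rest of the comparison: {\it Do
Frobenius pull-backs and divided powers define the same notions of positivity?}
This is a question left by the definitions rather than a named conjecture, and we
know of no reference for any of the other three implications. Theorem \ref{T:equiv}
proves all three. Thus
\[
\begin{array}{ccccc}
\text{cohomologically $p$-ample}&\Longrightarrow&\text{$p$-ample}&
\Longrightarrow&\text{ample.}\\
\Updownarrow&&\Updownarrow&&\\
\text{cohomologically $\Gamma$-ample}&\Longrightarrow&\text{$\Gamma$-ample}&&
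\end{array}
\]
By Theorem \ref{T:strict}, both horizontal steps are strict on every variety of
dimension at least two. Theorem \ref{T:sub} is the characteristic $p$ counterpart
of Ottem's characterization of ample subschemes \cite{Ott12}.

The equivalences come from an equality of growth rates (Theorem \ref{T:slope}).
To prove it, we use the degree preserving Frobenius structure on the graded dual
of a polynomial ring. This resolves every $\Gamma^mE$ by divided powers of one
fixed $E^{(e)},$ tensored with bundles that do not depend on $m.$ The opposite
inequality comes from projective resolutions over the Schur algebra.

\section{Preliminaries}

Fix a very ample line bundle $\cO(1)$ on $X$ and put $n=\dim X.$ All the
conditions below hold trivially if $n=0,$ so we assume $n\geqslant1.$

\begin{definition}
A sequence $(G_s)$ of vector bundles is \emph{generating} if, for each coherent
$\F,$ the sheaf $\F\otimes G_s$ is globally generated for $s\gg0.$ It is
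\emph{acyclic} if, for each coherent $\F,$ we have $H^i(X,\F\otimes G_s)=0$ for
$i>0$ and $s\gg0.$

The bundle $E$ is \emph{$p$-ample} if $(E^{(e)})_e$ is generating, and
\emph{cohomologically $p$-ample} if this sequence is acyclic. It is
\emph{$\Gamma$-ample} if $(\Gamma^mE)_m$ is generating, and
\emph{cohomologically $\Gamma$-ample} if this sequence is acyclic.
\end{definition}

For a coherent sheaf $\G$ set
\begin{align*}
\gen\G&=\inf\{\,t\in\mathbb{Z}\mid \G(t)\text{ is globally generated}\,\},\\
\reg\G&=\inf\{\,t\in\mathbb{Z}\mid H^i(X,\G(t-i))=0\text{ for all }i>0\,\}.
\end{align*}
We use Mumford's theorem \cite[Lecture 14]{Mum66}: if $t\geqslant\reg\G,$ then
$H^i(\G(t-i))=0$ for $i>0,$ the sheaf $\G(t)$ is globally generated, and
$H^0(\G(t))\otimes H^0(\cO(1))\to H^0(\G(t+1))$ is onto. In particular
$\gen\G\leqslant\reg\G.$ Put
\[
c=\max\{1,\reg\cO_X\},\qquad C=nc.
\]
From now on \emph{the symbol $\nu$ stands for either $\gen$ or $\reg.$} Its value
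on a finite direct sum is the maximum of its values on the summands.

The following resolution is taken from \cite[Section 3]{Ara04}. We include the
short proof.

\begin{lemma}\label{L:res}
If $t\geqslant\reg\G,$ there is an exact sequence $\cdots\to P_1\to P_0\to\G\to0$
in which $P_j$ is a finite direct sum of copies of $\cO(-t-jc).$
\end{lemma}
\begin{proof}
Let $P_0=H^0(\G(t))\otimes\cO(-t)$ and let $K$ be the kernel of the surjection
$P_0\to\G.$ By induction it is enough to see that $\reg K\leqslant t+c.$ We have
$H^i(P_0(t+c-i))=0$ for $i>0,$ because $c\geqslant\reg\cO_X.$ By Mumford's theorem,
$H^0(P_0(t+c-1))\to H^0(\G(t+c-1))$ is onto, and $H^{i-1}(\G(t+c-i))=0$ for
$i\geqslant2.$ The long exact sequence gives $H^i(K(t+c-i))=0$ for all $i>0.$
\end{proof}

\begin{lemma}\label{L:nu}
\begin{enumerate}
\item If $\cdots\to\G_1\to\G_0\to\G\to0$ is an exact sequence of coherent sheaves,
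then $\nu(\G)\leqslant\max_{0\leqslant j<n}\nu(\G_j).$
\item If $G$ is a vector bundle and $\F$ is coherent, then
$\nu(\F\otimes G)\leqslant\nu(\F)+\nu(G)+C.$
\item A sequence $(G_s)$ is generating if and only if $\gen G_s\to-\infty,$ and it
is acyclic if and only if $\reg G_s\to-\infty.$
\end{enumerate}
\end{lemma}
\begin{proof}
For $\nu=\gen,$ parts (1) and (2) are clear. Let $\nu=\reg.$ Breaking the sequence
in (1) into short exact sequences, we see that
\begin{equation}\label{E:chase}
H^i(\G)=0\quad\text{if}\quad H^{i+j}(\G_j)=0\ \text{ for }0\leqslant j\leqslant n-i.
\end{equation}
Applying this to twists gives (1). For (2), tensor the resolution of $\F$ from
Lemma \ref{L:res} with $G$ and apply (1). In (3), the forward implications follow
by taking $\F=\cO(t)$ for $t\in\mathbb{Z},$ and the converses follow from (2).
\end{proof}

Divided powers are not exact functors. We handle them with the simplicial
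resolutions of Dold and Puppe \cite{DP61}.

\begin{lemma}\label{L:gamma}
For every vector bundle $G\neq0$ and every $j\geqslant0,$
\[
\nu(\Gamma^jG)\leqslant j\,(\nu(G)+C)+C.
\]
\end{lemma}
\begin{proof}
If $L_1,\dots,L_N$ are line bundles, then $\Gamma^j(L_1\oplus\cdots\oplus L_N)$ is
the direct sum of the monomials of degree $j$ in the $L_i.$ A surjection
$\cO(-t)^N\to G$ splits locally, so it induces a surjection on $\Gamma^j.$ Hence
$\gen\Gamma^jG\leqslant j\gen G.$

Now let $t\geqslant\reg G$ and take $P_\bullet\to G$ as in Lemma \ref{L:res}. Let
$K_\bullet$ be the simplicial sheaf that corresponds to $P_\bullet$ under the
Dold--Kan correspondence \cite[Section 8.4]{Wei94}. Each $K_s$ is a finite direct
sum of copies of $P_0,\dots,P_s.$ Over an affine open set, $P_\bullet\to G$ is a
projective resolution of a projective module, hence a chain homotopy equivalence.
There the map from $K_\bullet$ to the constant simplicial module $G$ is a
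simplicial homotopy equivalence, and it remains one after any functor is applied
termwise. So the complex attached to $\Gamma^jK_\bullet$ is a resolution
\[
\cdots\to\Gamma^jK_1\to\Gamma^jK_0\to\Gamma^jG\to0.
\]
The bundle $\Gamma^jK_s$ is a direct sum of line bundles $\cO(-u)$ with
$u\leqslant j(t+sc),$ and $\reg\cO(-u)\leqslant u+c.$ Lemma \ref{L:nu}(1) gives
$\reg\Gamma^jG\leqslant j(t+nc)+c.$
\end{proof}

Let $V=k^r.$ By a representation we mean a finite dimensional representation of the
group scheme $\GL(V).$ Applying a representation $W$ to the transition matrices of
$E$ gives a vector bundle $W(E).$ The functor $W\mapsto W(E)$ is exact and commutes
with tensor products and duals. If $V^{(e)}$ denotes the representation
$(g_{ij})\mapsto(g_{ij}^{p^e}),$ then $V^{(e)}(E)=E^{(e)}.$ We call $W$
\emph{polynomial of degree $m$} if its matrix coefficients are forms of degree $m$
in the $g_{ij}.$ Thus $\Gamma^mV$ has degree $m$ and $V^{(e)}$ has degree $p^e.$
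For $\lambda\in\mathbb{N}^r$ write $|\lambda|=\sum\lambda_i$ and
$\Gamma^\lambda=\Gamma^{\lambda_1}\otimes\cdots\otimes\Gamma^{\lambda_r}.$

\begin{lemma}\label{L:schur}
If $W$ is polynomial of degree $m,$ then
$\nu(W(E))\leqslant\max_{|\lambda|=m}\nu(\Gamma^\lambda E).$
\end{lemma}
\begin{proof}
Polynomial representations of degree $m$ are the finite dimensional modules over
the Schur algebra $\Gamma^m(\End V)$ \cite[Chapter 2]{Gre80}. As a left module over
itself, this algebra is
$\Gamma^m(V^{\oplus r})=\bigoplus_{|\lambda|=m}\Gamma^\lambda V.$ Take a resolution
of $W$ by free modules of finite rank, pass to the associated bundles, and apply
Lemma \ref{L:nu}(1).
\end{proof}

\section{The Main Result}

We begin with the resolution of divided powers described in the introduction. The
isomorphism \eqref{E:unit} in its proof is a form of Lyubeznik's $F$-module
structure on the injective hull of the residue field \cite{Lyu97}, with the grading
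considered by Zhang \cite{Zha12}. We also need its equivariance, so we construct it
directly.

\begin{lemma}\label{L:key}
Fix $q=p^e.$ There are representations $U_{i,b}$ $(i\geqslant0,\ b\in\mathbb{Z}),$
zero for all but finitely many $b$ when $i$ is fixed, with the following property.
For every $m\geqslant0$ there is an exact sequence of representations
\[
\cdots\to Q_1^m\to Q_0^m\to\Gamma^mV\to0,\qquad
Q_i^m=\bigoplus_{\substack{j\geqslant0,\ b\in\mathbb{Z}\\ qj-b=m}}
U_{i,b}\otimes\Gamma^j(V^{(e)}).
\]
\end{lemma}
\begin{proof}
Let $S=\Sym V^*=k[x_1,\dots,x_r]$ and $A=k[x_1^q,\dots,x_r^q],$ graded by
$\deg x_i=1.$ The subring $A$ is stable under $\GL(V),$ and
$A_{qj}=\Sym^j((V^{(e)})^*).$ The graded $k$-duals of $S$ and $A$ are therefore
\[
S^\vee=\bigoplus_{m\geqslant0}\Gamma^mV,\qquad
A^\vee=\bigoplus_{j\geqslant0}\Gamma^j(V^{(e)}),
\]
with $\Gamma^mV$ in degree $-m$ and $\Gamma^j(V^{(e)})$ in degree $-qj.$ The map
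\begin{equation}\label{E:unit}
\Hom_A(S,A)\otimes_AA^\vee\longrightarrow S^\vee,\qquad
\varphi\otimes\ell\longmapsto\ell\circ\varphi,
\end{equation}
is equivariant and preserves degrees. It is an isomorphism because $S$ is a graded
free $A$-module of finite rank.

Any finitely generated graded equivariant $A$-module is an equivariant quotient of
$U\otimes_kA,$ where $U$ is the sum of finitely many of its graded components.
Applying this to $\Hom_A(S,A)$ and to the successive kernels gives an equivariant
graded exact sequence
\[
\cdots\to U_1\otimes_kA\to U_0\otimes_kA\to\Hom_A(S,A)\to0
\]
with each $U_i=\bigoplus_bU_{i,b}$ finite dimensional. All terms are free over $A,$
so the sequence splits as a sequence of $A$-modules and stays exact after tensoring
with $A^\vee.$ Now use \eqref{E:unit} and take the part of degree $-m.$
\end{proof}

Let $\nu_m(E)$ be the supremum of $\nu(W(E))$ over all polynomial representations
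$W$ of degree $m.$ It is finite by Lemma \ref{L:schur}.

\begin{theorem}\label{T:slope}
For $\nu=\gen$ and for $\nu=\reg,$ the first limit below exists and
\[
\lim_{e\to\infty}\frac{\nu(E^{(e)})}{p^e}
=\inf_{e\geqslant0}\frac{\nu(E^{(e)})+C}{p^e}
=\limsup_{m\to\infty}\frac{\nu(\Gamma^mE)}{m}
=\limsup_{m\to\infty}\frac{\nu_m(E)}{m}.
\]
The common value, denoted $\nu_\infty(E),$ is a real number.
\end{theorem}
\begin{proof}
Put $\gamma=\limsup\nu(\Gamma^mE)/m.$ Fix $q=p^e$ and put $a=\nu(E^{(e)})+C.$
Lemmas \ref{L:key} and \ref{L:nu}(1) bound $\nu(\Gamma^mE)$ by the largest of the
numbers
\[
\nu\bigl(U_{i,b}(E)\otimes\Gamma^j(E^{(e)})\bigr),\qquad
0\leqslant i<n,\quad U_{i,b}\neq0,\quad j=\frac{m+b}{q}\in\mathbb{N}.
\]
By Lemmas \ref{L:nu}(2) and \ref{L:gamma}, each of these is at most
\[
\nu(U_{i,b}(E))+\frac{m+b}{q}\,a+2C.
\]
The pairs $(i,b)$ range over a finite set that does not depend on $m.$ Hence
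$\gamma\leqslant a/q.$ As $e$ was arbitrary,
\begin{equation}\label{E:first}
\gamma\leqslant\inf_e\frac{\nu(E^{(e)})+C}{p^e}
\leqslant\liminf_{e\to\infty}\frac{\nu(E^{(e)})}{p^e}.
\end{equation}

Next let $\alpha>\gamma$ be real, and choose $B\geqslant0$ with
$\nu(\Gamma^jE)\leqslant\alpha j+B$ for all $j\geqslant0.$ Lemma \ref{L:nu}(2) gives
$\nu(\Gamma^\lambda E)\leqslant\alpha|\lambda|+r(B+C).$ By Lemma \ref{L:schur},
$\nu_m(E)\leqslant\alpha m+r(B+C)$ for all $m.$ Since $V^{(e)}$ is polynomial of
degree $p^e,$ we obtain
\begin{equation}\label{E:second}
\limsup_{e\to\infty}\frac{\nu(E^{(e)})}{p^e}
\leqslant\limsup_{m\to\infty}\frac{\nu_m(E)}{m}\leqslant\gamma.
\end{equation}
Together, \eqref{E:first} and \eqref{E:second} prove the equalities.

Finally, let $Z$ be the normalization of an integral curve in $X.$ If $E^{(e)}(t)$
is globally generated, then $p^e\deg E|_Z+rt\deg\cO(1)|_Z\geqslant0.$ So
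$\reg_\infty(E)\geqslant\gen_\infty(E)>-\infty.$
\end{proof}

\begin{theorem}\label{T:equiv}
The following are equivalent:
\begin{enumerate}
\item $E$ is $p$-ample;
\item $E$ is $\Gamma$-ample;
\item for each coherent $\F$ there is $m_0$ such that $\F\otimes W(E)$ is globally
generated for every polynomial representation $W$ of degree $m\geqslant m_0;$
\item $\gen_\infty(E)<0.$
\end{enumerate}
The following are also equivalent:
\begin{enumerate}
\item[(1$'$)] $E$ is cohomologically $p$-ample;
\item[(2$'$)] $E$ is cohomologically $\Gamma$-ample;
\item[(3$'$)] for each coherent $\F$ there is $m_0$ such that
$H^i(X,\F\otimes W(E))=0$ for all $i>0$ and every polynomial representation $W$ of
degree $m\geqslant m_0;$
\item[(4$'$)] $\reg_\infty(E)<0.$
\end{enumerate}
The second set of conditions implies the first. Each set passes from $E$ to $W(E)$
for every nonzero polynomial representation $W$ of positive degree.
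\end{theorem}
\begin{proof}
We prove both lists at once, with $\nu=\gen$ for the first and $\nu=\reg$ for the
second.

Assume (1). By Lemma \ref{L:nu}(3) there is $e$ with $\nu(E^{(e)})+C<0,$ so (4)
holds by Theorem \ref{T:slope}. Assume (4). The same theorem gives
$\nu_m(E)\to-\infty,$ and (3) follows from Lemma \ref{L:nu}(2). Taking $W=\Gamma^mV$
shows that (3) implies (2).

Assume (2), so that $\nu(\Gamma^jE)\to-\infty.$ Choose $B\geqslant0$ with
$\nu(\Gamma^jE)\leqslant B$ for all $j.$ If $|\lambda|=m,$ then some $\lambda_i$ is
at least $m/r.$ Lemmas \ref{L:nu}(2) and \ref{L:schur} give
\[
\nu_m(E)\leqslant\sup_{j\geqslant m/r}\nu(\Gamma^jE)+(r-1)(B+C),
\]
and the right side tends to $-\infty.$ Hence $\nu(E^{(e)})\to-\infty,$ which is (1).

Condition (4$'$) implies (4) because $\gen\leqslant\reg.$ If $W$ has degree $m>0,$
then $W(E)^{(e)}$ is associated with a polynomial representation of degree $mp^e.$
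So $\nu_\infty(W(E))\leqslant m\,\nu_\infty(E),$ which proves the last assertion.
\end{proof}

\begin{remark}\label{R:sharp}
(a) The first upper limit in Theorem \ref{T:slope} need not be a limit. If $r=2$ and
$m=p^e-1,$ then all the $\binom{m}{i}$ are prime to $p,$ so the natural map
$\Gamma^mE\to\Sym^mE$ is an isomorphism. For Gieseker's bundle we therefore have
$\liminf\gen(\Gamma^mE)/m<0\leqslant\gen_\infty(E).$

(b) The equivalence of (1$'$) and (2$'$) does not extend to vanishing in a partial
range of degrees. On $\PP^1\times\PP^1$ let $E=\cO(1,-2)\oplus\cO(-2,1).$ For every
coherent $\F$ we have $H^2(\F\otimes E^{(e)})=0$ for $e\gg0.$ But $\Gamma^{2j}E$ has
the summand $\cO(-j,-j),$ so $H^2(\Gamma^{2j}E)\neq0$ for $j\geqslant2.$
\end{remark}

We now show that no further equivalences hold. The construction uses syzygy bundles
and their extension classes in the manner of Brenner \cite{Bre03}, together with a
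degree estimate familiar from tight closure theory.

\begin{theorem}\label{T:strict}
Let $X$ be integral of dimension $n\geqslant2.$ After replacing $\cO(1)$ by a power,
there is an exact sequence of vector bundles
\[
0\to E'\to E\to\cO(1)\to0,\qquad \operatorname{rank}E=n+1,
\]
such that:
\begin{enumerate}
\item $E'$ is $p$-ample but not cohomologically $p$-ample;
\item $E$ is ample, but the map $H^0(X,\Gamma^mE)\to H^0(X,\cO(m))$ is zero for
every $m\geqslant1.$
\end{enumerate}
In particular, no $\Gamma^mE$ with $m\geqslant1$ is generated by global sections,
even at the generic point, and an extension of $\Gamma$-ample bundles need not be
$\Gamma$-ample.
\end{theorem}
\begin{proof}
After replacing $\cO(1)$ by a power, Noether normalization gives sections
$x_0,\dots,x_n$ of $\cO(1)$ with no common zero. The graded domain
$R=\bigoplus_{t\geqslant0}H^0(X,\cO(t))$ is finite over the polynomial ring
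$T=k[x_0,\dots,x_n].$ Put $d=3p$ and $\xi=(x_0x_1x_2)^{2p},$ so that $\deg\xi=2d.$
Define
\[
E=\ker\Bigl(\cO(d+1)^{n+1}\oplus\cO(1)
\xrightarrow{(x_0^d,\dots,x_n^d,\ \xi)}\cO(2d+1)\Bigr).
\]
Projection to the last summand maps $E$ onto $\cO(1).$ Its kernel $E'$ is the bundle
of syzygies of $x_0^d,\dots,x_n^d.$ By the Koszul complex, $E'$ is a quotient of a
direct sum of copies of $\cO(1),$ so it is ample and $p$-ample. An extension of
ample bundles is ample \cite[Section 3]{Har66}, so $E$ is ample.

Let $m\geqslant1$ and choose $q=p^e$ with $q\leqslant m<pq.$ Let
$y\colon\cO(-1)\to E^\vee$ be dual to $E\to\cO(1).$ A section of $\Gamma^mE$ is a map
$s\colon\Sym^mE^\vee\to\cO_X,$ and its image in $R_m$ is $g=s(y^m).$ Consider the
composite
\[
(E^{(e)})^\vee\otimes\cO(q-m)\longrightarrow\Sym^qE^\vee\otimes\cO(q-m)
\xrightarrow{\ y^{m-q}\ }\Sym^mE^\vee\xrightarrow{\ s\ }\cO_X,
\]
whose first arrow is induced by the $q$-th power map. It is a section of
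$E^{(e)}(m-q)$ whose image in $H^0(X,\cO(m))$ is again $g.$ Pulling back the
definition of $E$ by Frobenius, we conclude that
\[
g\,\xi^q\in(x_0^{dq},\dots,x_n^{dq})R.
\]

As $R$ is a finitely generated torsion-free graded $T$-module, there is a degree
preserving $T$-linear injection $\iota\colon R\to\bigoplus_{i=1}^NT(c_i).$ Let $Q$ be
a power of $p.$ Raising the last relation to the power $Q$ shows that every
coordinate of $\iota(g^Q)$ lies in the ideal
\[
(x_0^{dqQ},\dots,x_n^{dqQ}):_T\xi^{qQ}
=(x_0^{pqQ},x_1^{pqQ},x_2^{pqQ},x_3^{dqQ},\dots,x_n^{dqQ}).
\]
This ideal is zero in degrees below $pqQ.$ The $i$-th coordinate has degree
$mQ+c_i,$ which is below $pqQ$ for large $Q.$ So $g^Q=0,$ and hence $g=0.$ This
proves (2).

If $E'$ were cohomologically $p$-ample, the long exact cohomology sequence would show
that $E$ is too. By Theorem \ref{T:equiv}, $E$ would then be $\Gamma$-ample,
contradicting (2).
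\end{proof}

On a surface this bundle has rank three. By Remark \ref{R:sharp}(a), no ample bundle
of smaller rank has all its positive divided powers fail to be globally generated.

We end with the application to subschemes. A line bundle $L$ on a projective scheme
is \emph{$a$-ample} if, for each coherent $\F,$ one has $H^i(\F\otimes L^m)=0$ for
$i>a$ and $m\gg0.$ This is naive $a$-ampleness in the sense of Totaro \cite{Tot13}.
Ottem \cite{Ott12} calls a closed subscheme $Y\subset X$ of codimension $r$
\emph{ample} if the exceptional divisor of its blow-up is $(r-1)$-ample. For a local
complete intersection in a smooth variety of characteristic zero, he proves that
this holds exactly when the normal bundle is ample and the complement has coherent
cohomological dimension $\cd(X\setminus Y)\leqslant r-1.$

\begin{theorem}\label{T:sub}
Let $Y\subset X$ be regularly embedded of codimension $r\geqslant1,$ with normal
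bundle $N.$
\begin{enumerate}
\item If $N$ is cohomologically $p$-ample, then $H^i(X\setminus Y,\F)$ is finite
dimensional for every $i\geqslant r$ and every coherent $\F.$
\item $Y$ is ample if and only if $N$ is cohomologically $p$-ample and
$\cd(X\setminus Y)\leqslant r-1.$
\end{enumerate}
\end{theorem}
\begin{proof}
Let $X'$ be the blow-up of $Y$ and let $\pi\colon D\to Y$ be the exceptional divisor.
Then $D=\operatorname{Proj}\Sym N^\vee$ and $\cO(D)|_D=\cO_D(-1).$ For a line bundle
$M$ on $Y$ and $m\geqslant0,$ the cohomology of a projective bundle gives
\[
H^{i+r-1}\bigl(D,\pi^*M\otimes\cO_D(-m-r)\bigr)
\cong H^i(Y,M\otimes\det N\otimes\Gamma^mN).
\]
Every coherent sheaf on $D$ has a left resolution by finite direct sums of line
bundles $\pi^*M\otimes\cO_D(t).$ By \eqref{E:chase} and Lemma \ref{L:nu}(3),
$\cO(D)|_D$ is $(r-1)$-ample if and only if $N$ is cohomologically $\Gamma$-ample. By
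Theorem \ref{T:equiv}, this holds if and only if $N$ is cohomologically $p$-ample.

The rest follows the argument of \cite[Section 5]{Ott12}. Assume that $\cO(D)|_D$ is
$(r-1)$-ample, and let $\F$ be coherent on $X'.$ We claim that
\begin{equation}\label{E:stable}
H^i(X',\F(mD))\cong H^i(X'\setminus D,\F)\qquad\text{for }i\geqslant r,\ m\gg0.
\end{equation}
The sections of $\F$ supported on $D$ form a subsheaf with a finite filtration whose
quotients are $\cO_D$-modules. For $m\gg0,$ dividing by this subsheaf changes neither
side of \eqref{E:stable}. We may thus assume that
\[
0\to\F((m-1)D)\to\F(mD)\to\F|_D(mD)\to0
\]
is exact. For $i\geqslant r$ and $m\gg0,$ the maps
$H^i(\F((m-1)D))\to H^i(\F(mD))$ are surjective. The spaces are finite dimensional,
so these maps are eventually bijective. Their direct limit is
$H^i(X'\setminus D,\F),$ and \eqref{E:stable} follows.

Every coherent sheaf on $X\setminus Y=X'\setminus D$ extends to $X'.$ So
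\eqref{E:stable} proves (1). It also shows that, when $\cO(D)|_D$ is $(r-1)$-ample,
$\cO(D)$ is $(r-1)$-ample if and only if $\cd(X\setminus Y)\leqslant r-1.$ Since
$(r-1)$-ampleness of $\cO(D)$ passes to its restriction to $D,$ we obtain (2).
\end{proof}

\begin{example}
Let $d,l\geqslant2$ and let $Y\subset\PP^M$ be the $l$-th Veronese embedding of
$\PP^d.$ Then \emph{$Y$ is an ample subscheme if and only if $p$ does not divide $l.$}

The coordinate ring of $Y$ is Cohen--Macaulay. By the theorem of Peskine and Szpiro
\cite[Chapter III, Proposition 4.1]{PS73}, the local cohomology of the polynomial
ring supported in the ideal of $Y$ vanishes above the codimension $r.$ Hence
$\cd(\PP^M\setminus Y)\leqslant r-1,$ and only the normal bundle matters. The Euler
sequence of $\PP^M$ gives exact sequences on $\PP^d$
\[
0\to\Sigma\to\cO(l)^{M+1}\to N\to0,\qquad 0\to\cO\to\Sigma\to T_{\PP^d}\to0.
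\]
The class of the second in $H^1(\PP^d,\Omega^1)=k$ is $l$ times the class of the Euler
sequence of $\PP^d.$ If $p\nmid l,$ then $\Sigma\cong\cO(1)^{d+1},$ and the first
sequence shows that $N$ is cohomologically $p$-ample. If $p\mid l,$ then $\cO$ is a
direct summand of $\Sigma.$ In that case, for $e\gg0,$ the space
$H^{d-1}(N^{(e)}\otimes\omega)\cong H^d(\Sigma^{(e)}\otimes\omega)$ contains
$H^d(\omega)\neq0,$ so $N$ is not cohomologically $p$-ample.
\end{example}

\end{document}
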